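# Well-Founded Materialization in Homotopy Type Theory and Univalent Foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The iterative sets form a universe of h-sets that is itself an h-set. The axiom of well-founded materialization says that this universe misses nothing: every h-set is merely the decoding of an iterative set. The axiom follows from choice, and Gratzer, Gylterud, Mörtberg and Stenholm asked whether it can coexist with univalence constructively. We show that it can, even in the stronger form that every type, of any h-level, is covered by an iterative set. Our model is constructive and predicative and can be built inside univalent type theory itself. As a consequence, the axiom is conservative for arithmetic in all finite types. Over constructive set theory we obtain more: every inaccessible set with enough inaccessibles above it is the type of iterative sets of a univalent universe satisfying the axiom, and it keeps its first-order theory. Finally, we show that the direct approach to the question fails, since the image of the decoding map is not provably closed under Σ-types or Π-types.

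## 1. Introduction

Homotopy Type Theory and Univalent Foundations (HoTT/UF) has two notions of set. The structural one is that of an h-set. The material one is that of an element of $\mathsf V^0$, the type of iterative sets, which Gylterud (2018) extracted from the trees of Aczel (1978). Gratzer et al. (2024) showed that $\mathsf V^0$ is a universe à la Tarski, and that its decoding $\mathsf{El}$ is a full and faithful functor from a strict category $\mathcal V$ to the category of h-sets.

The two notions agree when this functor is essentially surjective. This is the axiom of *well-founded materialization* of Shulman (2019). Under it, the category of h-sets is the Rezk completion of $\mathcal V$. The axiom of choice implies it, and Gratzer et al. close their paper by asking whether it is constructively compatible with univalence.

In set theory, the corresponding question about Foundation is settled by restricting to the well-founded sets. The analogous step here, which Gratzer et al. consider, is to restrict to the image of $\mathsf{El}$. We will see that this does not work: univalence allows us to form a family of two-element sets without naming their elements, and the sum of such a family can have symmetries that no iterative set has.

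We therefore build a new model, starting from cubical sets. A closed cubical type is covered, in a naive sense, by its set of vertices, and that set is an iterative set of the meta-theory. We localize so that this naive covering becomes a surjection. We then localize a second time, so that the model has the same existential quantifier as the meta-theory.

### 1.1 Formal meta-theory and assumptions

We write $\mathsf T$ for the type theory of Gratzer et al., extended with propositional truncations. It has:

- Π-, Σ-, W- and identity types, binary sums, and the empty, unit, boolean and natural number types;
- truncations $\|A\|$, with recursion into h-propositions;
- univalent universes $\mathcal U_0,\mathcal U_1,\dots$ closed under all of these, with lifting maps that commute with the type formers.

A derivation mentions finitely many universes. By a *model* of $\mathsf T$ we mean a model of its first $N$ universes, for an arbitrary fixed $N$.

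Models are constructed in a *ground theory* with unique choice, W-types and a chain of universes of sets $\mathcal S_0\in\mathcal S_1\in\cdots$. Each universe is closed under the set-level type formers. There are two main choices of ground theory.

1. The theory $\mathsf T$ itself, with $\mathcal S_k=\mathsf V^0_k$.
2. Constructive set theory CZF, with the $\mathcal S_k$ *inaccessible*. This means that they are transitive, contain $\omega$, are closed under pairs, unions, binary intersections, function sets and W-types, and are regular. Regularity of $\mathcal S$ says that a total relation from $x\in\mathcal S$ to $\mathcal S$ contains a total subrelation that belongs to $\mathcal S$.

The constructions use no choice, excluded middle or resizing. Unless we say "merely" or "inhabited", existence statements are witnessed by explicit operations. Only the independence result of Section 6.4 is classical.

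### 1.2 Contributions of the paper

Section 2 introduces the axiom of *iterative covers*, which strengthens materialization. Section 3 recalls cubical sets, and Sections 4 and 5 carry out the two localizations. The first is a variant of a construction announced by Sattler (2025), and the second uses an idea of Swan and Uemura (2021). The main results are in Section 6.

- $\mathsf T$ with iterative covers has a constructive and predicative model (Theorem 6.2). This answers the question of Gratzer et al.
- The axiom is conservative over $\mathsf T$ for arithmetic in all finite types (Theorem 6.4).
- Over CZF, the model can be chosen so that its lowest type of iterative sets is the given inaccessible set $\mathcal S_0$, with the same first-order theory (Theorem 6.6).
- $\mathsf T$ does not prove that the image of $\mathsf{El}$ is closed under Σ-types, or under Π-types (Theorem 6.7).

Section 7 compares these results with earlier work.

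## 2. Definition of materialization and its basic properties

We work in $\mathsf T$ and recall what we need from Gylterud (2018) and Gratzer et al. (2024). Put $\mathsf V^\infty:=\mathsf W_{A:\mathcal U}A$. Its identity types satisfy
$$\big(\sup(A,f)=\sup(B,g)\big)\ \simeq\ \sum_{e:A\simeq B} f\sim g\circ e. \tag{1}$$
The subtype $\mathsf V^0$ consists of the trees in which $f$ is hereditarily an embedding. It is an h-set and satisfies extensionality and ∈-induction. Each $x:\mathsf V^0$ has a type of members $\mathsf{El}\,x:\mathcal U$ with an embedding $\tilde x:\mathsf{El}\,x\hookrightarrow\mathsf V^0$. Conversely, each embedding $f:A\hookrightarrow \mathsf V^0$ with $A:\mathcal U$ gives a code $\sup^0(A,f)$ that decodes to $A$.

There is an injective pairing $\langle-,-\rangle$ on $\mathsf V^0$. There are codes for the base types, Π-types, Σ-types, sums, identity types and lower universes. To use $\mathsf T$ as a ground theory we need two more kinds of codes.

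**Lemma 2.1.** *$\mathsf V^0$ contains every h-proposition of $\mathcal U$ and is closed under W-types.*

*Proof.* A constant map embeds an h-proposition. Given $x:\mathsf V^0$ and $y:\mathsf{El}\,x\to\mathsf V^0$, define a map from the associated W-type to $\mathsf V^0$ by
$$f(\sup(a,g)):=\Big\langle \tilde x\,a,\ {\sup}^0\big(\mathsf{El}(y\,a),\ \lambda b.\langle \widetilde{y\,a}\,b,\ f(g\,b)\rangle\big)\Big\rangle .$$
The first component determines $a$, and the second determines $f\circ g$. So $f$ is injective by induction, and hence an embedding. ∎

**Definition 2.2.** A universe $\mathcal U$ has *well-founded materialization* if $\|A\hookrightarrow\mathsf V^0\|$ for every h-set $A:\mathcal U$. It has *iterative covers* if, for every type $A:\mathcal U$, there merely are $x:\mathsf V^0$ and a surjection $\mathsf{El}\,x\to A$. We write $\mathsf{IC}$ for the statement that all universes have iterative covers.

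Thus $\mathsf{IC}$ also includes the principle that every type is covered by an h-set.

**Proposition 2.3.** *A universe with iterative covers has well-founded materialization.*

*Proof.* Let $e:\mathsf{El}\,x\to A$ be a surjection onto an h-set. Each fiber of $e$ embeds in $\mathsf{El}\,x$, so we may put
$$m(a):={\sup}^0(\mathsf{fib}_e\,a,\ \tilde x\circ\mathsf{pr}_1).$$
Suppose $m(a)=m(a')$. To prove $a=a'$ we may pick $s$ with $e\,s=a$. Then $\tilde x\,s$ is a member of $m(a')$, so $e\,s=a'$. Hence $m$ is an embedding. ∎

## 3. Cubical sets valued in a strict universe

We now work in the ground theory. Let $\square$ be the category of finite decidable posets with a least element $\bot$, and all monotone maps. It has finite products. We identify its objects with representable presheaves and write $\mathbb I=\{0<1\}$.

A *cubical set* is a presheaf on $\square$. A type $A$ over a cubical set $\Gamma$ consists of sets $A(P,\gamma)$ for $\gamma\in\Gamma(P)$, with restriction maps $a\mapsto a\cdot f$. A *vertex* of $\Gamma$ is an element of $\Gamma(1)$. Restricting $A$ to a vertex $\gamma$ gives a closed type $A_\gamma$, whose closed terms are its vertices.

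An *open box* is a subobject
$$D=(P\times\{\varepsilon\})\cup(\varphi\times\mathbb I)\subseteq P\times\mathbb I,$$
where $\varphi$ is a decidable sieve on $P$ and $\varepsilon\in\{0,1\}$. A type is *fibrant* if it is equipped with an operation that extends sections from $D$ to $P\times\mathbb I$, over any $\gamma\in\Gamma(P\times\mathbb I)$, and commutes with restriction in $P$.

We only write out the case $\varepsilon=0$, using the homotopy
$$H((x,i),t):=(x,i\wedge t).$$
It satisfies $H(-,1)=\mathrm{id}$, the map $H(-,0)$ lands in $D$, and $H(D\times\mathbb I)\subseteq D$. The case $\varepsilon=1$ is dual, with $\vee$ in place of $\wedge$.

The following is the model of Cohen et al. (2018), in the generality of Orton and Pitts (2018), Licata et al. (2018) and Coquand et al. (2022). These require a representable interval with connections, on a site with finite products. Decidable sieves satisfy their conditions on cofibrations.

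**Theorem 3.1.** *Fibrant types form a model of $\mathsf T$ without truncations. It has cumulative univalent universes $\mathsf U_k$ classifying the fibrant types valued in $\mathcal S_k$. Identity types are equivalent to path types, and the other type formers are those of presheaves. Moreover:*

*(a) A fibrant type is contractible if and only if it has an operation that extends sections from decidable sieves $\varphi\subseteq P$ to $P$ and commutes with restriction.*

*(b) Let $X$ be fibrant over $L$, let $K\subseteq K'\subseteq L$ be levelwise decidable, and let $b$ be a section over $K$. The sections over $P\times K'$ that agree with $b$ on $P\times K$ form a closed fibrant type $\mathsf{Ext}(K',b)$. The type $\mathsf{Ext}(L,b)$ is the total space of a fibrant family over $\mathsf{Ext}(K',b)$, with fiber $\mathsf{Ext}(L,b')$ at a vertex $b'$.*

We recall how boxes are filled in W-types, by recursion on the tree at the base. First fill the box of roots. Given $h:P'\to P\times\mathbb I$ and a branch $b$ of the new root at $h$, transport $b$ backwards along $H(h,-)$. The subtrees at the transported branch form an open box whose base is a child of the original base. Fill it recursively, and take its end at $1$ as the child at $(h,b)$.

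We write $\Delta S$ for the constant cubical set on $S$, and likewise for families. These *discrete* types are fibrant. The functor $\Delta$ commutes with Π-types, Σ-types, sums and W-types, and it preserves equality types up to equivalence. A term over $\Delta S$ is an $S$-indexed family of closed terms. Homotopic maps into $\Delta S$ are equal.

**Proposition 3.2.** *For fibrant $A$, the type*
$$\nabla A(P,\gamma):=\prod_{x\in P}A(1,\gamma\cdot x)$$
*is a fibrant h-proposition with a map $A\to\nabla A$. Its sections over $\Gamma$ are the functions choosing a vertex of $A_\gamma$ for each vertex $\gamma$ of $\Gamma$.*

*Proof.* To fill a box, keep the given values at the vertices in $D$. At any other vertex $(x,1)$, transport the value at $(x,0)$ in $A$. A path from $a$ to $b$ is given by $(x,0)\mapsto a(x)$ and $(x,1)\mapsto b(x)$. The other claims are immediate. ∎

We want $\nabla A$ to be the truncation of $A$. For this, a choice of points at the vertices of an h-proposition must extend to a section, and that is the purpose of the next section.

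## 4. Cellular families as a modality

### 4.1 Shapes

**Definition 4.1.** *Shapes* are the formal expressions generated from $\mathsf{pt}$ by the operations $\mathsf{cyl}$ and $\mathsf{cone}$. They denote objects of $\square$:
$$|\mathsf{pt}|=1,\qquad |\mathsf{cyl}\,v|=|v|\times\mathbb I,\qquad |\mathsf{cone}\,v|=|v|\text{ with a new least element}.$$
*Faces* are defined recursively.

- The only face of $\mathsf{pt}$ is the identity.
- A face $d:u\to v$ gives faces $(d,0),(d,1):u\to\mathsf{cyl}\,v$ and $d\times\mathbb I:\mathsf{cyl}\,u\to\mathsf{cyl}\,v$.
- It also gives faces $d:u\to\mathsf{cone}\,v$ and $\mathsf{cone}\,d:\mathsf{cone}\,u\to\mathsf{cone}\,v$.
- The apex is a face $\mathsf{pt}\to\mathsf{cone}\,v$.

By induction, faces are order embeddings determined by their images, and they are closed under composition. Every point of $|w|$ is a face. An inhabited intersection of two faces is a face of each. Consequently the union $\partial w$ of the proper faces is a decidable sieve on $|w|$, and compatible sections on the proper faces glue to a section over $\partial w$.

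A *0-pointing* of a closed fibrant type is a closed term. An *$(n+1)$-pointing* assigns an $n$-pointing of $x=y$ to each pair of closed terms $x,y$. The type is *saturated* if it is equipped with an $n$-pointing for every $n$. Contractible types are saturated. Saturation passes along equivalences, and to identity types between closed terms.

**Lemma 4.2.** *Let $X$ be fibrant over $|w|$, with saturated fibers at all vertices. For every section $b$ over $\partial w$, the type $\mathsf{Ext}(|w|,b)$ is saturated. In particular, $b$ extends to $|w|$.*

*Proof.* We use induction on $w$. For $\mathsf{pt}$, the type is the fiber itself.

Otherwise $w$ is $\mathsf{cyl}\,v$ or $\mathsf{cone}\,v$. Call the face $|v|\times\{1\}$, respectively $|v|$, the *lid*, and let $\Lambda$ be the union of the other proper faces. Then $\partial w$ is the union of $\Lambda$ and the lid, and these meet in $\partial v$. There is a map $h:|w|\times\mathbb I\to|w|$ such that $h(-,1)=\mathrm{id}$, the map $h(-,0)$ lands in $\Lambda$, and $h(\Lambda\times\mathbb I)\subseteq\Lambda$. For a cylinder take $H$, and for a cone take $h(x,0)=\bot$.

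We claim that $\mathsf{Ext}(|w|,b|_\Lambda)$ is contractible. A partial element over $\varphi\subseteq P$ is a section $a$ over $(\varphi\times|w|)\cup(P\times\Lambda)$. To extend it to an element $y$ of $P\times|w|$, consider the path $(\mathrm{id}\times h)(y,-)$. The section $a$ is defined at its start, and along all of it wherever $a$ is defined at $y$. Fill this box and take the end at $1$. The construction commutes with restriction, so Theorem 3.1(a) proves the claim.

By Theorem 3.1(b), this contractible type is the total space of a family over $F=\mathsf{Ext}(\partial w,b|_\Lambda)$, with fiber $\mathsf{Ext}(|w|,b)$ at $b$. So that fiber is equivalent to $b_0=_F b$, where $b_0$ is the first component of the center. Finally, $F$ is isomorphic to the type of extensions of $b|_{\partial v}$ to the lid, which is saturated by induction. ∎

### 4.2 The operation $M$

A *cell* of $P$ is a pair $c=(w,\sigma)$ of a shape and a monotone map $\sigma:|w|\to P$. A face $d:v\to w$ gives the cell $cd=(v,\sigma d)$.

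**Definition 4.3.** Let $M\Gamma(P)$ be the set of families $g_c\in\Gamma(|w|)$, indexed by the cells $c=(w,\sigma)$ of $P$, such that $g_c\cdot d=g_{cd}$ for all faces $d$. Restriction along $f$ is $(g\cdot f)_{(w,\sigma)}=g_{(w,f\sigma)}$. Define $\eta:\Gamma\to M\Gamma$ by $(\eta\gamma)_{(w,\sigma)}=\gamma\cdot\sigma$.

For $A$ over $\Gamma$, let $\widetilde MA$ be the type over $M\Gamma$ whose elements over $g$ are the face-compatible families $a_c\in A(|w|,g_c)$. Let $MA$ be its pullback along $\eta$.

**Proposition 4.4.** *If $A$ is fibrant, then so is $\widetilde MA$, compatibly with substitution. If in addition $A$ has saturated fibers at all vertices, then $\widetilde MA$ is contractible.*

*Proof.* Let $g\in M\Gamma(P\times\mathbb I)$. A section of $\widetilde MA$ over an open box $D$ is a compatible family $a_c$ on the cells lying in $D$. For any cell $c=(w,\sigma)$ of $P\times\mathbb I$, put
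$$c'=(\mathsf{cyl}\,w,\ H\circ(\sigma\times\mathbb I)).$$
The end of $c'$ at $1$ is $c$, and its end $c^0$ at $0$ lies in $D$.

By recursion on the length of $w$, we define $b_c\in A(|w|\times\mathbb I,g_{c'})$ with base $a_{c^0}$ and with $b_c\cdot(d\times\mathbb I)=b_{cd}$ for all faces $d$.

- If $c$ lies in $D$, then so does $c'$, and we put $b_c=a_{c'}$.
- Otherwise, the base $a_{c^0}$ and the $b_{cd}$ for proper faces $d$ form an open box with sieve $\partial w$. We fill it in $A$.

The ends of the $b_c$ at $1$ form a compatible family extending $a$. Each $b_c$ depends only on the data restricted to $c'$. So the operation commutes with restriction in $P$ and with substitution.

For the second claim, take a compatible family on the cells in a decidable sieve $\varphi\subseteq P$. Extend it to the other cells by recursion on their shapes, using Lemma 4.2. This again commutes with restriction, so Theorem 3.1(a) applies. ∎

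We can now use $M$ inside the model. For $B:A\to\mathsf U_k$, pulling back $\widetilde MB$ gives a family $\widetilde MB:MA\to\mathsf U_k$, whatever the size of $A$. By inspection,
$$\widetilde MB(\eta a)=M(B\,a),\qquad M\Big(\sum_{a:A}B\,a\Big)\cong\sum_{u:MA}\widetilde MB(u), \tag{2}$$
compatibly with $\eta$ and the first projections.

Functions act on cellular families componentwise. This action is a term of the model, so it preserves homotopies and equivalences. The formula $(\mu u)_{(w,\sigma)}=(u_{(w,\sigma)})_{(w,\mathrm{id})}$ defines $\mu:MMA\to MA$, with
$$\mu\circ M\eta=\mathrm{id}=\mu\circ\eta_{MA}. \tag{3}$$

Some constructions below need not commute with substitution. We perform each of them once, in its generic context formed from the largest universe in use. This yields a closed term, which applies in every context and at all lower levels.

**Lemma 4.5.** *For a closed fibrant type $A$ and a closed term $u:MA$, the type $\mathsf{fib}_\eta(u)$ is saturated.*

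*Proof.* We first compute identity types. For $a:A$, Proposition 4.4 and (2) show that $\sum_{v:MA}\widetilde M(a=-)(v)$ is contractible. This gives equivalences
$$\theta:(\eta a=\eta b)\simeq M(a=b),$$
and $\theta\circ\mathsf{ap}_\eta\sim\eta$ by path induction. So for closed terms $(a,p),(b,q)$ of $\mathsf{fib}_\eta(u)$ we have
$$\big((a,p)=(b,q)\big)\ \simeq\ \mathsf{fib}_{\mathsf{ap}_\eta}(p\cdot q^{-1})\ \simeq\ \mathsf{fib}_{\eta_{a=b}}\big(\theta(p\cdot q^{-1})\big).$$
The last type has the same form as the one we started from. By induction on $n$, it therefore suffices to construct a 0-pointing for all $A$ and $u$.

The cells of $1$ are just shapes. Put $a=u_{\mathsf{pt}}$. For $\sigma:|w|\to\mathbb I$, define $k_\sigma:|w|\to|\mathsf{cone}\,w|$ by $k_\sigma(x)=\bot$ if $\sigma x=0$, and $k_\sigma(x)=x$ otherwise. This map is monotone, and $k_\sigma\circ d=\mathsf{cone}\,d\circ k_{\sigma d}$. Hence
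$$p_{(w,\sigma)}:=u_{\mathsf{cone}\,w}\cdot k_\sigma$$
is an element of $MA(\mathbb I)$. It is a path from $\eta a$ to $u$. ∎

Call $A$ *modal* if $\eta:A\to MA$ is an equivalence.

**Theorem 4.6.** *The type $MA$ is modal, and $\eta$ is a reflection into modal types. Modal types are closed under retracts, identity types, Σ-types, and Π-types with arbitrary domain. The type of modal types in $\mathsf U_k$ is modal.*

*Proof.* By Lemma 4.5 and Proposition 4.4, the family $\widetilde M(\mathsf{fib}_\eta)$ is contractible. By (2), $M\eta$ is then an equivalence. By (3), so are $\mu$ and $\eta_{MA}$, and $M\eta\sim\eta_{MA}$.

For modal $B$, it follows that $f\mapsto\eta_B^{-1}\circ Mf$ is inverse to precomposition with $\eta_A$. So the modal types form a reflective subuniverse. Such a subuniverse is closed under retracts, identity types and Π-types (Rijke et al. 2020, Section 1). Closure under Σ-types follows from (2).

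Let $\mathsf U^M_k$ be the type of modal types in $\mathsf U_k$, with its tautological family $E$. The map $v\mapsto M(\widetilde ME(v))$ goes from $M\mathsf U_k^M$ to $\mathsf U_k^M$. It sends $\eta A$ to $MMA$, which equals $A$ by univalence. So $\mathsf U^M_k$ is a retract of a modal type. ∎

**Corollary 4.7.** *A modal h-proposition $X$ over $\Gamma$ has a section as soon as we are given a vertex of $X_\gamma$ for every vertex $\gamma$. In particular, every map $A\to X$ extends to $\nabla A$.*

*Proof.* The $X_\gamma$ are contractible, hence saturated. So $MX$ is contractible, and $X\simeq MX$. For the second claim, apply the first over the context $\Gamma.\nabla A$. ∎

Discrete types are modal. Indeed, a compatible family in $\Delta S$ has the same value on a cell as on its vertices, and every point of $P$ is joined to $\bot$ by an edge. The type $\nabla A$ is also modal, because a compatible family in it is determined by its values at points.

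## 5. Good types as a model of type theory

Among modal types, a section of $\nabla$ is an actual choice function. We now allow certain merely inhabited sets to count as inhabited too. Fix a family $(S_j)_{j\in J}$ of inhabited sets, with $J$ and all $S_j$ in $\mathcal S_2$, and put $Q_j:=\nabla\Delta S_j$.

**Definition 5.1.** A type $A$ is *null* if the constant map $A\to(Q_j\to A)$ is an equivalence for all $j:\Delta J$. It is *good* if it is modal and null. For $k\ge2$, let $\mathsf G_k$ be the type of good types in $\mathsf U_k$.

### 5.1 Basic types and type formers

**Proposition 5.2.** *Discrete types are good. Good types are closed under Π-types, Σ-types, sums and identity types. Each $\mathsf G_k$ is good and univalent.*

*Proof.* Any two vertices of $P\times Q_j$ are joined by edges, and there merely is a vertex. So a map $P\times Q_j\to\Delta X$ has a unique value. By unique choice, $\Delta X$ is null.

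Since $Q_j$ is an h-proposition, $Q_j\to-$ is a modality. Its modal types are closed under Π-types, Σ-types and identity types (Rijke et al. 2020). Sums are equivalent to Σ-types over the booleans. Together with Theorem 4.6, this gives the closure properties.

Goodness is an h-proposition, so $\mathsf G_k$ is univalent. Nullity of a modal type is a modal proposition, so $\mathsf G_k$ is modal. Finally, $B\mapsto\prod_{q:Q_j}B\,q$ is inverse to the constant map $\mathsf G_k\to(Q_j\to\mathsf G_k)$, by univalence. ∎

### 5.2 W-types

The definition of $\mathsf V^0$ needs W-types, and a reflective subuniverse need not be closed under them. Ours is, because well-foundedness is a proposition of the ground theory.

**Proposition 5.3.** *If $A$ is good, then so is $W=\mathsf W_{a:A}B\,a$.*

*Proof.* Let $E$ be either $M$ or $Q_j\to-$, with unit $\eta$. Let $\widetilde EB$ be $\widetilde MB$, respectively the family $a'\mapsto\prod_qB(a'q)$. It suffices to give a retraction of $\eta:W\to EW$.

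Taking roots and subtrees componentwise defines
$$\mathsf{root}:EW\to EA,\qquad \mathsf{sub}:\prod_{e:EW}\widetilde EB(\mathsf{root}\,e)\to EW.$$
They satisfy $\mathsf{root}(\eta\sup(a,f))=\eta a$ and $\mathsf{sub}(\eta\sup(a,f),\eta b)=\eta(f\,b)$. In the ground theory, call the elements $\mathsf{sub}(e\cdot h,b)$ the *children* of $e$. We claim that the child relation is well founded.

Suppose $E=(Q_j\to-)$. Accessibility is a proposition, so we may pick $s\in S_j$. Evaluation at $s$ takes children to children in $W$, which proves the claim.

Suppose $E=M$. An element $e\in MW(P,\gamma)$ has a nonempty finite list of trees, one at each point of $P$. Each tree in the list of a child of $e$ is a child of a specified tree in the list of $e$. It remains to see that this relation $<$ on nonempty lists is well founded.

Accessibility of a list depends only on its entries. The concatenation of accessible lists $L_1,L_2$ is accessible, by induction on $L_1$. To see this, split a predecessor into parts below $L_1$ and below $L_2$. If one part is empty, the predecessor is accessible directly, and otherwise the induction hypothesis applies. It follows by induction on trees that singleton lists, and then all lists, are accessible. This proves the claim.

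Let $W'=\mathsf W_{a':EA}\widetilde EB(a')$. Well-founded recursion defines
$$\rho(e):=\sup\big(\mathsf{root}\,e,\ (h,b)\mapsto\rho(\mathsf{sub}(e\cdot h,b))\big).$$
This commutes with restriction, so it is a map $\rho:EW\to W'$. Inside the model, define $\kappa:W'\to W$ by
$$\kappa(\sup(a',g)):=\sup\big(a,\ \lambda b.\,\kappa(g(p_*(\eta b)))\big),$$
where $(a,p)$ is the center of $\mathsf{fib}_\eta(a')$. When $a'=\eta a_0$, this center equals $(a_0,\mathsf{refl})$. So W-induction gives $\kappa\rho\eta\sim\mathrm{id}$. ∎

### 5.3 Truncations

Let $\mathsf{Tr}\,A$ be the W-type with constructors $\mathsf{leaf}(a)$ for $a:A$, and $\mathsf{node}(j,f)$ for $j:\Delta J$ and $f:\Delta S_j\to\mathsf{Tr}\,A$. Define
$$\|A\|:=\nabla\,\mathsf{Tr}\,A .$$
By Proposition 3.2, a term of $\|A\|$ over $\Gamma$ is a function that assigns to each vertex $\gamma$ a well-founded tree. The tree branches over sets $S_j$, and its leaves are vertices of $A_\gamma$. Since the $S_j$ are inhabited, every such tree merely has a leaf.

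**Proposition 5.4.** *The type $\|A\|$ is a good h-proposition. Every map from $A$ to a good h-proposition $X$ extends to $\|A\|$.*

*Proof.* It is a modal h-proposition. For nullity we need a map $(Q_j\to\|A\|)\to\|A\|$, and it suffices to give it at vertices. A vertex of the domain supplies a function from $S_j$ to trees, to which we apply $\mathsf{node}$.

We define $\mathsf{Tr}\,A\to X$ by recursion. At a node we have a map $\Delta S_j\to X$. It extends to $Q_j$ by Corollary 4.7, and nullity then gives an element of $X$. Another use of Corollary 4.7 extends the result to $\|A\|$. ∎

**Theorem 5.5.** *Good types form a consistent model of $\mathsf T$, with universes $\mathsf G_2,\mathsf G_3,\dots$.*

*Proof.* A type is a fibrant type together with a proof of goodness, and its terms are as before. Truncations are given by Proposition 5.4. The other type formers and their eliminators are inherited from Theorem 3.1, with the proofs of goodness from Propositions 5.2 and 5.3. These proofs are fixed closed terms, chosen at the top level, so they commute with substitution and lifting. All judgmental equalities are therefore inherited. The empty type has no vertices. ∎

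## 6. Materialization in the model

### 6.1 Iterative covers

Here we use the fact that the ground universes consist of material sets. Let $\mathsf V^\infty$ and $\mathsf V^0$ be formed in the model from $\mathsf G_k$. By ∈-recursion in the ground theory, each $x\in\mathcal S_k$ gives a closed term of $\mathsf V^\infty$:
$$\check x:=\sup(\Delta x,\ z\mapsto\check z).$$

**Lemma 6.1.** *Each $\check x$ is an iterative set, and $x\mapsto\check x$ is an embedding $\Delta\mathcal S_k\hookrightarrow\mathsf V^0$.*

*Proof.* We first show that a closed term of $\check x=\check y$ forces $x=y$, by ∈-induction on $x$. By (1), such a term gives a bijection $e$ from $x$ to $y$ and closed terms of $\check z=\check{z}'$, where $z'=e(z)$. The induction hypothesis gives $z=e(z)$ for every $z\in x$. So $x=y$ by extensionality.

Now consider the context consisting of $x,y:\Delta\mathcal S_k$ and $p:\check x=\check y$. By what we have just shown, the modal h-proposition $x=y$ has the point $\mathsf{refl}$ at every vertex. Corollary 4.7 shows that $x\mapsto\check x$ is injective inside the model.

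Finally, we construct a proof that $\check x$ is iterative by ∈-recursion. Its members are iterative by the recursion hypothesis. So $z\mapsto\check z$ is an injection from $\Delta x$ to the h-set $\mathsf V^0$, and hence an embedding. The same reasoning applies to $\Delta\mathcal S_k$. ∎

**Theorem 6.2.** *The model of Theorem 5.5 satisfies $\mathsf{IC}$. In particular, all of its univalent universes have well-founded materialization.*

*Proof.* The statement to be proved is a truncation, in the context $A:\mathsf G_k$. So it suffices to give a witness for each vertex of $\mathsf G_k$, that is, for each closed good type $A$.

Let $x=A(1)\in\mathcal S_k$ be its set of vertices. By Lemma 6.1, $\check x$ is an iterative set, and $\mathsf{El}\,\check x=\Delta x$. Let $e:\Delta x\to A$ send each vertex to itself. Surjectivity of $e$ is again a truncation, now in the context $a:A$. At a vertex $a$ it has the witness $(a,\mathsf{refl})$. The last claim is Proposition 2.3. ∎

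This holds for any family $(S_j)$. If the family is empty, the good types are just the modal types. Applying $M$ to cubical pushouts and set quotients (Coquand et al. 2018) then gives these types as well, with propositional computation rules.

### 6.2 Conservativity

For this subsection and the next, let $J$ be the set of all inhabited subsets of $\mathcal S_0$ that belong to $\mathcal S_1$, and put $S_j=j$.

Consider first-order formulas whose variables range over subsets $Y\in\mathcal S_1$ of $\mathcal S_0$, and whose atomic predicates take values in propositions of $\mathcal S_1$. Such a formula $\phi$ has a meaning $[\phi]$ in the ground theory. It also has a meaning $\llbracket\phi\rrbracket$ in the model, where variables range over $\Delta Y$, atomic predicates are discrete, and $\vee$ and $\exists$ are truncated.

**Lemma 6.3.** *The types $\llbracket\phi\rrbracket$ and $\Delta[\phi]$ are logically equivalent.*

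*Proof.* We use induction on $\phi$. The cases of atoms, $\bot$, $\wedge$, $\to$ and $\forall$ hold because $\Delta$ commutes with the type formers.

For $\vee$ and $\exists$, we must compare $\|\Delta S\|$ with $\Delta[S\text{ is inhabited}]$, where $S\in\mathcal S_1$ is the set of witnesses, a subset of $\mathcal S_0$. The second type is a good h-proposition receiving a map from $\Delta S$, which gives one implication. Conversely, if $S$ is inhabited then $S\in J$. The map $\nabla\Delta S\to\|\Delta S\|$ then yields an element of $\|\Delta S\|$ by nullity. ∎

A sentence of *finite-type arithmetic* is built from numerical equations between terms of Gödel's system T, with quantifiers over $\mathbb N$ and the iterated function types. We read it in $\mathsf T$ with truncated $\vee$ and $\exists$.

**Theorem 6.4.** *Every sentence of finite-type arithmetic that is provable in $\mathsf T+\mathsf{IC}$ is provable in $\mathsf T$.*

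*Proof.* Fix a derivation of $\phi$, and take $\mathsf T$ as the ground theory. Interpreting the derivation in the model of Theorem 6.2 gives, in $\mathsf T$, a closed term of the interpretation of $\phi$.

The finite types of the model are isomorphic to the discrete types on the ground finite types, and terms are interpreted by their ground values. So this interpretation is equivalent to $\llbracket\phi\rrbracket$. Lemma 6.3 gives $[\phi]$, which is $\phi$ itself. ∎

Materialization thus brings with it no omniscience, Markov or choice principle of finite-type arithmetic. Applying the theorem to negations shows more. Any such principle that is consistent with $\mathsf T$ stays consistent with $\mathsf T+\mathsf{IC}$, including principles that are classically false.

### 6.3 Inaccessible sets as iterative hierarchies

So far the iterative sets of the model are more numerous than those in $\mathcal S_0$. We now add a lowest universe for which they are exactly the same. The ground theory is CZF with inaccessibles. Put
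$$\mathbb V:=\Delta\mathcal S_0,\qquad \mathsf{Im}:=\sum_{A:\mathsf G_2}\Big\|\sum_{x:\mathbb V}A\simeq\Delta x\Big\|.$$
This is the image of a decoding map. In the present model, regularity of $\mathcal S_0$ lets us choose codes for families.

**Lemma 6.5.** *In the model, for $x:\mathbb V$ and $B:\Delta x\to\mathsf{Im}$, there merely is $y:\Delta x\to\mathbb V$ with $\prod_a(B\,a\simeq\Delta(y\,a))$.*

*Proof.* We give a tree at each vertex of the context. Such a vertex consists of $x\in\mathcal S_0$ and, for each $a\in x$, a closed type $B_a$ and a tree $t_a$. The leaves of $t_a$ are pairs of a set $y_\pi\in\mathcal S_0$ and a closed equivalence $e_\pi:B_a\simeq\Delta y_\pi$. Here $\pi$ is the address of the leaf, a finite sequence of elements of $\mathcal S_0$. By induction on the tree, the set $L_a$ of addresses is an inhabited subset of $\mathcal S_0$ that belongs to $\mathcal S_1$.

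Let $Z$ be the set of all $z\in\mathcal S_0$ such that
$$z\subseteq\{(a,\pi)\mid a\in x,\ \pi\in L_a\}$$
and every $z_a=\{\pi\mid(a,\pi)\in z\}$, for $a\in x$, is inhabited. Then $Z\in\mathcal S_1$, and $Z$ is inhabited by regularity. So $Z\in J$. Using a node that branches over $Z$, it suffices to construct a witness from each $z\in Z$.

For $\pi,\pi'\in z_a$, the equivalence $e_{\pi'}e_\pi^{-1}$ is given by a bijection $\theta_{\pi\pi'}:y_\pi\to y_{\pi'}$. Homotopic maps into discrete types are equal, so $\theta_{\pi\pi'}e_\pi=e_{\pi'}$ and these bijections compose strictly. Put
$$y(a):=\Big\{c\in\prod_{\pi\in z_a}y_\pi\ \Big|\ \theta_{\pi\pi'}(c_\pi)=c_{\pi'}\text{ for all }\pi,\pi'\Big\}\in\mathcal S_0 .$$
The $e_\pi$ together define a map $B_a\to\Delta y(a)$. Given any $\pi\in z_a$, this map is an equivalence, since $y(a)\to y_\pi$ is a bijection. Being an equivalence is a good h-proposition, and $\|\Delta z_a\|$ holds by Lemma 6.3. So the map is an equivalence. ∎

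**Theorem 6.6.** *With the universes $\mathsf{Im},\mathsf G_3,\mathsf G_4,\dots$, the good types form a model of $\mathsf T+\mathsf{IC}$. Its lowest type of iterative sets is equivalent to $\Delta\mathcal S_0$, compatibly with membership. A sentence of set theory holds in this type if and only if it holds in $(\mathcal S_0,\in)$.*

*Proof.* The type $\mathsf{Im}$ lies in $\mathsf G_3$. It is univalent, being a subtype of $\mathsf G_2$. Its lifting map is the first projection.

To close $\mathsf{Im}$ under a type former, we must prove a proposition about some $A:\mathsf{Im}$ and possibly a family $B:A\to\mathsf{Im}$. By univalence and Lemma 6.5, we may assume that $A=\Delta x$ and that $B$ is discrete, with codes in $\mathbb V$. Then $\Delta$ commutes with the type former up to equivalence, by Lemma 6.3 in the case of truncation. Since $\mathcal S_0$ is closed under the type former, so is $\mathsf{Im}$.

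Let $\mathsf V^0_0$ be the type of iterative sets of $\mathsf{Im}$. The proof of Lemma 6.1 gives an embedding $\mathbb V\hookrightarrow\mathsf V^0_0$, $x\mapsto\check x$. It preserves and reflects membership by the definition of $\check x$. Every type in $\mathsf{Im}$ is merely equivalent to some $\mathsf{El}\,\check x$, so $\mathsf{Im}$ has iterative covers. The other universes have them by Theorem 6.2.

We prove that the embedding is surjective by ∈-induction in the model. Let $v=\sup^0(A,f)$ have all its members in $\mathbb V$, so that $f$ factors through some $g:A\to\mathbb V$. We may assume $A=\Delta x$. The type $\Delta x\to\mathbb V$ is discrete on the set of functions $x\to\mathcal S_0$. So the ground operation of taking the range gives an element $r:\mathbb V$. By Lemma 6.3, $\check r$ and $v$ have the same members, and hence $\check r=v$.

The last claim now follows from Lemma 6.3. ∎

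Univalence and materialization therefore impose no first-order condition on the iterative sets beyond those satisfied by inaccessible sets in CZF. Any principle that can consistently hold in $\mathcal S_0$ can hold in $\mathsf V^0_0$ together with both axioms.

### 6.4 The image of the decoding map

We end by showing that some change of model was necessary. We assume here that ZFC is consistent with any finite number of inaccessible cardinals.

**Theorem 6.7.** *There is a model of $\mathsf T$ with a family $P:\mathbb N\to\mathcal U_0$ of types merely equivalent to the booleans, such that neither $\sum_nP_n$ nor $\prod_n(P_n+1)$ merely embeds in $\mathsf V^0$. Hence $\mathsf T$ proves neither well-founded materialization nor closure of the image of $\mathsf{El}$ under Σ-types or Π-types.*

*Proof.* As ground theory take the second Fraenkel model (Jech 1973, Chapter 4), with universes given by inaccessible cardinals. Its atoms are partitioned into pairs $P_n$, for $n\in\omega$. The abelian group $G$ of permutations preserving each pair acts on it. Every set is fixed by all elements of $G$ that fix some finite set of atoms. Sections 3–5 do not use the material structure of the universes, so Theorem 5.5 applies to the family $S_n=P_n$.

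Nullity gives $\|\Delta P_n\|$ for all $n$. A point of $P_n$ determines a bijection with the booleans, so each $\Delta P_n$ is merely equivalent to the booleans.

The model is defined from parameters fixed by $G$. So each $g\in G$ acts on the cubical set $\mathsf V^0$ and on its membership family. Because $G$ is abelian, this action belongs to the ground model. Thus $g$ is a closed automorphism of $(\mathsf V^0,\in)$. By ∈-induction and extensionality in the model, it is homotopic to the identity.

Suppose $\|\sum_n\Delta P_n\hookrightarrow\mathsf V^0\|$ has a vertex. This tree has a leaf, which is a closed embedding $f$. Choose $g$ that fixes $f$ and swaps some pair $P_n=\{p,q\}$. Then $f(q)=g(f(p))$, which is connected by a path to $f(p)$. Since $f$ is an embedding, $p=q$, a contradiction.

Finally, the sum embeds in the product. Send $(n,p)$ to the function with value $\mathsf{inl}\,p$ at $n$ and the point of $1$ elsewhere. ∎

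In this model, every subuniverse that contains $\mathbb N$ and the booleans and is closed under Σ-types contains $\sum_nP_n$. So no such subuniverse has well-founded materialization.

## 7. Relationship to other constructive models of HoTT/UF

### 7.1 Pointwise models

Sattler (2025) announced a constructive model obtained by localizing cubical sets with the help of semi-simplicial sets. In it, truth is detected at points and the presentation axiom holds. The idea behind Section 4 is his. Our variant uses shapes generated by cylinders and cones: cylinders give Proposition 4.4 directly, and cones give Lemma 4.5. We have included full proofs so that nothing depends on the announcement.

The passage from an operation like $M$ to a modal universe follows Coquand et al. (2021). For recent constructive higher sheaf models, see Coquand et al. (2026). We know of no earlier treatment of materialization in these models.

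### 7.2 Nullification and Church's thesis

The type $\nabla A$ was used by Uemura (2019), and subsequently by Swan (2026), to analyze truncations in cubical sets. Swan and Uemura (2021) nullified propositions that are inhabited in the meta-theory, in order to make Church's thesis consistent with univalence. Section 5 applies their idea after the first localization. In that position the truncation is an explicit type of trees, which is what Lemma 6.5 uses. We also need closure under W-types, which is Proposition 5.3.

### 7.3 Aczel's interpretation and strict universes

The terms $\check x$, and the use of an injectively presented set to cover an arbitrary one, go back to Aczel's (1982) justification of choice principles in CZF. His interpretation validates additional choice axioms. Theorem 6.6 instead leaves the given set theory unchanged.

Gratzer et al. (2024) proposed studying presheaves valued in $\mathsf V^0$, and Najmaei and van der Weide (2026) construct strict presheaf models inside HoTT. Theorem 6.4 is an application of such presheaves. The strict universe is what allows $\mathsf T$ to serve as its own ground theory.

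## 8. Conclusion and future work

Well-founded materialization and univalence coexist constructively, even when every type is required to have an iterative cover. The axiom is not provable, and it cannot be obtained by passing to a subuniverse. Nevertheless, it can be eliminated from proofs in finite-type arithmetic, and it is compatible with the first-order theory of any inaccessible set in the sense of Theorem 6.6.

The results have two limitations. Theorems 6.4 and 6.6 concern a theory with truncations but no other higher inductive types, and the lowest universe in Theorem 6.6 contains only h-sets. Adding pushouts to the second localization would require a reflection into good types, which we have not constructed. Also, the proofs have not been formalized. It would be interesting to turn the description of truncations by trees into computation rules for a type theory in which $\mathsf{IC}$ is a theorem.
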